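# Fault-Tolerant Strong Connectivity via Group Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-fault-tolerant strong connectivity preserver of a directed graph is a subgraph that has the same strongly connected components as the graph after any $k$ edges fail. A basic question is how many edges such a subgraph needs. For graphs on $n$ vertices, the known bounds are $\Omega(2^kn)$ and $O(k4^kn\log n)$. They determine neither the base of the exponential nor whether the logarithm is necessary.

Both questions are answered here. Every directed graph has a preserver with $O(k^22^kn\log n)$ edges, and for all $k\ge2$ and $n\ge4^k$ some graph requires $\Omega(2^kn(\log n)/k)$ edges. In particular, the optimal size is $\Theta(n\log n)$ for every fixed $k\ge2$, although it is linear for $k=1$. The upper bound comes from group testing. Each indispensable edge joins two components, and it is detected by a random walk that visits one of them and misses the other. The same walks give a deterministic algorithm that finds a preserver with $O(4^kn\log n)$ edges in time $4^kn^{O(1)}$.

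## I. Introduction

This paper studies how far a directed network can be thinned out without changing its response to link failures. We are given a directed graph $G$ on $n$ vertices and an integer $k$. We seek a subgraph $H$ such that $G-F$ and $H-F$ have the same strongly connected components for every set $F$ of at most $k$ edges. Two settings illustrate the problem.

### A. Round-Trip Communication

In a network with one-way links, two hosts can exchange a message and its acknowledgment exactly when they lie on a common closed walk. A preserver is a set of links that supports every exchange the full network would support, whichever $k$ links are down.

### B. Sparse Certificates

An algorithm that answers connectivity queries under failures can be run on a preserver in place of the input. For undirected graphs, Nagamochi and Ibaraki [1] showed that $O(kn)$ edges suffice. It is natural to hope that directed graphs also have certificates of linear size for each fixed $k$.

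This is true for one failure, by work of Georgiadis, Italiano and Parotsidis [2]. It is also true if only reachability from a single source must be preserved: Baswana, Choudhary and Roditty [3] proved that $2^kn$ edges then suffice. Their matching example yields the lower bound $\Omega(2^kn)$ for strong connectivity.

For general $k$, Chakraborty and Choudhary [4] obtained strong connectivity preservers with $\tilde O(k2^kn^{2-1/k})$ edges. Hoppenworth, Saranurak and Wang [5] improved this to $O(k4^kn\log n)$ using directed expander hierarchies. They also constructed preservers with $O(8^kn\log^{5/2}n)$ edges in time $\mathrm{poly}(2^kn)$. These are the best bounds known to us, and they leave a gap of order $k2^k\log n$.

We show that the correct base of the exponential is $2$, and that the logarithm is necessary already for two failures. The gap that remains is $O(k^3)$, independent of $n$.

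Our pools resemble those in the work of Cheraghchi, Karbasi, Mohajer and Saligrama [6] on graph-constrained group testing. They form a pool from the vertices of a random walk. On a well-connected graph, a walk of length about $n/d$ visits a prescribed vertex and avoids $d$ defective ones with probability of order $1/d$, up to factors depending on the mixing time. They also observe that a fixed defective set requires no union bound over all defective sets.

Like [6], we use a pool that meets one set and avoids another. An edge $(u,v)$ that cannot be discarded is, after some failures, the only way from the component of $u$ to the component of $v$. We regard the smaller component as the defective set. A walk of the right length avoids it and visits the larger component with constant probability. The main step is to show that one pool detects only $O(k^22^k)$ edges at each vertex. That step uses a second pool, made of edges, which must again contain a given item and avoid a short list of others. Our walks run on a complete graph, so the mixing-time estimates of [6] are not needed.

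***Other uses of random pools:*** Trying pairwise independent samples at geometrically spaced densities goes back to Valiant and Vazirani [7]. Sampling to remove the interaction between edges and their fault sets was used for spanners by Bodwin and Patel [8]. Our Proposition 12 is a weighted form of the anti-isolation lemma for directed cuts, which appears in Pilipczuk and Wahlström [9] and is also used in [5]. The only substantial result we use without proof is the theorem of [3].

Section II fixes notation. Section III describes the two constructions and states the results. Section IV proves the upper bounds, and Section V proves the lower bound.

## II. Definitions and Notation

Graphs are directed and have no loops or parallel edges. A *component* is a strongly connected component. Every vertex reaches itself. Logarithms are to base $2$, and $\lambda:=\lceil\log n\rceil+1$.

**Definition 1.** A spanning subgraph $H$ of $G$ is a *$k$-preserver* of $G$ if $G-F$ and $H-F$ have the same components for every $F\subseteq E(G)$ with $|F|\le k$.

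A $k$-preserver of a $k$-preserver of $G$ is again a $k$-preserver of $G$.

**Definition 2.** An edge $e=(u,v)$ of a graph $H$ is *critical* if there is a set $F\subseteq E(H)\setminus\{e\}$ with $|F|\le k$ such that

- $v$ reaches $u$ in $H-F$, and
- $u$ does not reach $v$ in $H-F-e$.

For each critical edge we fix one such set and call it $F_e$. The components of $u$ and $v$ in $H-F_e-e$ are denoted by $T_e$ and $K_e$, respectively. They are disjoint.

**Definition 3.** A *pool* is a set $Z$ of vertices. It *exposes* a critical edge $e$ *at the tail* if it meets $K_e$ and misses $T_e$. It exposes $e$ *at the head* if it meets $T_e$ and misses $K_e$.

Reversing all edges preserves criticality and exchanges the two kinds of exposure.

**Definition 4.** For a random pool $Z$, a vertex $v$ and a set $A$ of other vertices, we follow [6] and write
$$\pi_{v,A}:=\Pr[v\in Z\text{ and }Z\cap A=\emptyset].$$

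## III. Problem Setting and Main Results

**Problem Statement.** Determine $s(n,k)$, the least integer such that every graph on $n$ vertices has a $k$-preserver with at most $s(n,k)$ edges.

We use two constructions. The first produces the pools. It is a random walk that repeats its first step, so it has only polynomially many outcomes.

> **Design 1.**
>
> *Given:* a set $V$ of $n$ vertices and a scale $d\in\{1,2,4,\dots,2^{\lambda-1}\}$.
>
> *Output:* a random pool $Z_d\subseteq V$.
>
> *Construction:* Fix a prime $p$ with $8n\le p\le16n$, and identify $V$ with a subset of $\mathbb Z_p$. Put $t:=\lfloor p/(4d)\rfloor$. Choose $a\in\mathbb Z_p$ and $\sigma\in\mathbb Z_p\setminus\{0\}$ uniformly and independently. Let $Z_d$ consist of the vertices of $V$ on the walk $a,\ a+\sigma,\ \dots,\ a+(t-1)\sigma$.

The second produces graphs with many critical edges.

> **Design 2.**
>
> *Given:* integers $k\ge2$ and $r\ge2$. Put $b:=2^{k-2}$, $B:=2b$ and $N:=B^r$.
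>
> *Output:* a graph $G_{k,r}$.
>
> *Construction:* Take vertices $0,\dots,N-1$ and the *line edges* $(y,y-1)$ for $1\le y<N$. At each of these vertices $x$ that is a multiple of $b$, attach a complete binary tree with root $x$ and $b$ leaves, directed away from $x$. For $k=2$ the tree is the single vertex $x$, which is also its leaf.
>
> Write $m_\ell(y):=B^\ell\lfloor y/B^\ell\rfloor$. For each $1\le\ell<r$ and each $0\le y<N$ with $m_\ell(y)-m_{\ell+1}(y)\ge bB^\ell$, put
> $$x_\ell(y):=m_\ell(y)-bB^\ell+b\,\bigl(y-m_\ell(y)\bigr).$$
> Add an edge to $y$ from every leaf of the tree at $x_\ell(y)$. These are the *forward edges of level $\ell$*.

Our results are the following three theorems. Table I compares them with earlier work.

**Theorem 5.** *For all $k\ge1$ and $n\ge2$,*
$$s(n,k)\le2^{14}\,k(k+1)\,2^k\,n\lambda=O(k^22^kn\log n).$$

**Theorem 6.** *A $k$-preserver with at most $64\cdot4^kn\lambda$ edges can be computed deterministically in time $4^kn^{O(1)}$.*

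**Theorem 7.** *For all $k\ge2$ and $n\ge4^k$,*
$$s(n,k)\ge\frac{2^k\,n\log(n/3)}{144\,k}.$$

**Table I.** Bounds on the number of edges of a $k$-preserver.

| | Earlier | This paper |
|---|---|---|
| Existence | $O(k4^kn\log n)$ [5] | $O(k^22^kn\log n)$ |
| In time $\mathrm{poly}(2^kn)$ | $O(8^kn\log^{5/2}n)$ [5] | $O(4^kn\log n)$ |
| Lower bound, $k\ge2$ | $\Omega(2^kn)$ [3] | $\Omega(2^kn(\log n)/k)$ |

**Remark 8.** Theorems 5 and 7 give $s(n,k)=\Theta(n\log n)$ for every fixed $k\ge2$. We do not determine the polynomial factor in $k$. The bound of Theorem 5 holds for every inclusion-minimal preserver, so it can be attained in time $n^{O(k)}$. We do not know how to attain it within the time bound of Theorem 6.

**Remark 9.** The three theorems also hold for vertex failures, with other constants. For the upper bounds, split each vertex into an entry and an exit joined by an edge, find a preserver of the split graph, and keep the corresponding original edges. For the lower bound, subdivide the line edges and tree edges of Design 2. There are fewer than $3N$ of them, and no other edges fail in the proof.

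**Example with Two Failures.** For $k=2$, Design 2 is a path directed from right to left, together with an edge $(y-2^\ell,y)$ whenever $\ell\ge1$ and bit $\ell$ of $y$ is one. Consider such an edge $(x,y)$, and let the line edges $(x,x-1)$ and $(y+1,y)$ fail.

A walk from $x$ to $y$ must now stay in the interval $[x,y]$. It must also jump from below $m_\ell(y)$ to a vertex that is at least $m_\ell(y)$. No shorter forward edge makes this jump, and no other edge of length at least $2^\ell$ fits in the interval. The line still leads from $y$ back to $x$. Hence all $\Theta(n\log n)$ forward edges are critical.

## IV. Proof of Theorems 5 and 6

We begin with the theorem of [3], stated with all edges reversed, and three propositions whose proofs are in the appendix.

**Theorem 10** ([3]). *Let $D$ be a graph, $z$ a vertex of $D$, and $h\ge1$ an integer. There is a subgraph $D'$ with all out-degrees at most $2^h$ such that, for every set $F$ of at most $h$ edges, the same vertices reach $z$ in $D-F$ and in $D'-F$. It can be computed deterministically in time $2^h|V(D)|^{O(1)}$.*

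**Proposition 11.** *Every $k$-preserver of $H$ contains all critical edges of $H$. If $e$ is not critical, then $H-e$ is a $k$-preserver of $H$.*

The next proposition is a Kraft inequality for directed cuts.

**Proposition 12.** *Let $z,s_1,\dots,s_q$ be vertices and $F_1,\dots,F_q$ edge sets of a graph $D$. Suppose that $s_j$ reaches $z$ in $D-F_i$ if and only if $j=i$. Then*
$$\sum_{i=1}^q2^{-|F_i|}\le1.$$

**Proposition 13.** *In Design 1, if $v\notin A$ and $|A|\le2d$, then $\pi_{v,A}\ge1/(16d)$.*

For the next four lemmas, fix a graph $H$ on $n$ vertices. The first says that every critical edge is detected at some scale.

**Lemma 14.** *For every critical edge $e$ there is a scale $d$ such that $Z_d$ exposes $e$, at the tail or at the head, with probability at least $1/32$.*

*Proof.* By symmetry assume $|K_e|\ge|T_e|$. Choose $d$ with $d/2<|K_e|\le d$. For $v\in K_e$, put $A_v:=(K_e\cup T_e)\setminus\{v\}$, so that $|A_v|\le2d$. The events that $Z_d$ contains $v$ and misses $A_v$ are pairwise disjoint, and each implies exposure at the tail. By Proposition 13, their total probability is at least $|K_e|/(16d)>1/32$. ∎

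We now bound the number of edges that one pool exposes at one vertex. Fix a pool $Z$ and a vertex $u$. Let $J$ be the set of critical edges leaving $u$ that $Z$ exposes at the tail.

For $f\in J$, let $v_f$ be the head of $f$. Let $R_f$ consist of $f$ and all edges of $H-F_f$ with both ends in $K_f$. These edges make $K_f$ strongly connected and reachable from $u$. Moreover:

- every edge of $R_f$ has its head in $K_f$;
- $f$ is the only edge of $R_f$ incident with $u$;
- $R_f\cap F_f=\emptyset$.

For $C\subseteq J$, write $R(C):=\bigcup_{f\in C}R_f$. We say that $e$ *hits* $f$ if $F_e\cap R_f\ne\emptyset$.

**Lemma 15.** *Let $e,f\in J$ be distinct, and suppose that $e$ does not hit $f$. Then no vertex of $K_f$ reaches $u$ in $H-F_e$.*

*Proof.* All of $R_f$ is present in $H-F_e-e$. Suppose that some vertex of $K_f$ has a simple path to $u$ in $H-F_e$. This path does not use $e$, because $e$ leaves $u$. Hence $K_f$ lies in the component of $u$ in $H-F_e-e$, that is, $K_f\subseteq T_e$. This is impossible, since $Z$ meets $K_f$ and misses $T_e$. ∎

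**Lemma 16.** *Let $C\subseteq J$, and suppose that the sets $K_f$, $f\in C$, have a common vertex $z$. Then*
$$\sum_{e\in C}2^{-|F_e\cap R(C)|}\le1.$$
*In particular, $|C|\le2^k$.*

*Proof.* Take the graph formed by $R(C)$, and give each $f\in C$ a new tail $s_f$ of its own in place of $u$. Fix $e\in C$ and delete the edges of $F_e\cap R(C)$. Then $s_e$ still reaches $z$ along $R_e$.

Suppose that $s_f$ also reaches $z$ for some $f\ne e$. The path cannot use $e$, since no edge enters $s_e$. Thus $u$ reaches $z$ in $H-F_e-e$. As $z\in K_e$, it follows that $u$ reaches $v_e$ in that graph, contrary to the choice of $F_e$. Proposition 12 now applies. ∎

The following lemma is the main step. An edge $e$ spends some of its $k$ failures on separating itself from edges whose head components overlap $K_e$. It spends others on blocking the remaining head components from returning to $u$. We sample a family of edges for which no failure serves both purposes. The two counts then multiply to about $2^k$.

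**Lemma 17.** $|J|\le256\,k(k+1)\,2^k$.

*Proof.* Assume that $J$ is nonempty. Partition it into groups greedily: choose a vertex that lies in $K_f$ for as many remaining $f$ as possible, make those edges a group, and remove them. The group sizes are nonincreasing, and by Lemma 16 they are at most $2^k$.

For some $\Delta\in\{1,2,4,\dots,2^k\}$, the groups with sizes in $[\Delta,2\Delta)$ contain at least $|J|/(k+1)$ edges in total. Let $m$ be the number of these groups. Keep exactly $\Delta$ edges from each of them and discard all other edges. Then
$$|J|\le2(k+1)\,m\Delta.\tag{1}$$

All kept edges were still present when the first of these groups was formed. By the greedy choice, every vertex therefore lies in $K_f$ for fewer than $2\Delta$ kept edges $f$. Considering the heads of the at most $k$ edges of $F_e$, we obtain:
$$\text{every kept edge hits at most }2k\Delta\text{ kept edges.}\tag{2}$$

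Now form a random pool of edges. Independently for each group, with probability $1/(16k)$ *select* one of its $\Delta$ members uniformly, and otherwise select none. For a group $C$, let $C'$ be the set of its members that are hit by no edge selected in another group. Call $e\in C$ *good* if

1. $e\in C'$;
2. $e$ hits no edge selected in another group;
3. $2^{-|F_e\cap R(C')|}\le4/\Delta$.

Each kept edge is selected with probability $1/(16k\Delta)$. By (2), at most $2k\Delta\cdot m\Delta$ ordered pairs $(e,f)$ of kept edges have $e$ hitting $f$. So the expected number of edges violating the first condition is at most $m\Delta/8$, and the same holds for the second.

By Lemma 16 applied to $C'$, at most $\Delta/4$ members of $C'$ violate the third condition. The expected number of good edges is therefore at least $m\Delta/2$.

Whether $e\in C$ is good depends only on the choices in the other groups. It is thus independent of whether $e$ is selected. Consequently, there is an outcome in which the set $I$ of edges that are both good and selected satisfies
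$$|I|\ge\frac{m\Delta}{2}\cdot\frac1{16k\Delta}=\frac m{32k}.\tag{3}$$
Fix this outcome. Distinct members of $I$ belong to distinct groups.

For each $e\in I$, choose a path $Q_e$ from $v_e$ to $u$ in $H-F_e$. Let $Q$ be the union of these paths, and put $F'_e:=F_e\cap E(Q)$. In $Q-F'_e$ the vertex $v_e$ reaches $u$. No $v_f$ with $f\in I\setminus\{e\}$ does so, by the second condition and Lemma 15. Proposition 12 gives
$$\sum_{e\in I}2^{-|F'_e|}\le1.\tag{4}$$

Let $e\in I$ belong to the group $C$. We claim that $F'_e$ is disjoint from $R(C')$. The path $Q_e$ contains no edge of $F_e$, so it suffices to consider $Q_f$ for $f\in I\setminus\{e\}$. Such an $f$ is selected in another group, and hence hits no $g\in C'$. Every vertex of $Q_f$ reaches $u$ in $H-F_f$, so Lemma 15 shows that $Q_f$ avoids $K_g$. It therefore contains no edge of $R_g$. This proves the claim.

It follows that $|F'_e|+|F_e\cap R(C')|\le k$. The third condition now gives
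$$2^{-|F'_e|}\ge2^{-k}\Delta/4.$$
By (4), we have $|I|\le2^{k+2}/\Delta$. Together with (3), this yields $m\Delta\le128k2^k$, and (1) completes the proof. ∎

*Proof of Theorem 5.* Let $H$ be an inclusion-minimal $k$-preserver of $G$. By Proposition 11, every edge of $H$ is critical in $H$.

Draw one pool at each of the $\lambda$ scales. By Lemma 14, the expected number of exposed edges is at least $|E(H)|/32$. Apply Lemma 17 at every vertex of $H$ and of its reverse. It shows that each pool exposes at most $512k(k+1)2^kn$ edges. Hence
$$|E(H)|\le32\lambda\cdot512\,k(k+1)\,2^kn,$$
which is the stated bound. ∎

*Proof of Theorem 6.* Given a graph $H$ and a pool $Z$, we first compute a set $E(Z)$ of at most $2\cdot4^kn$ edges that contains every edge exposed by $Z$. This requires no knowledge of the sets $F_e$.

Let $D$ consist of two disjoint copies of $H$, with vertices $w^1$ and $w^2$ for $w\in V(H)$, together with the edges $(z^1,z^2)$ for $z\in Z$. For each vertex $u$, apply Theorem 10 to $D$ with target $u^2$ and $h=2k$. Put into $E(Z)$ the at most $4^k$ edges of $H$ whose first copies leave $u^1$ in the resulting subgraph. Repeat this for the reverse of $H$.

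Suppose that $Z$ exposes $e=(u,v)$ at the tail. Delete both copies of $F_e$ from $D$. The vertex $u^1$ still reaches $u^2$: follow $e$, move inside $K_e$ to a vertex of $Z$, change copies, and return through $v$ to $u$.

Every simple path from $u^1$ to $u^2$ in this graph uses the first copy of $e$. Indeed, it cannot use the second copy, which leaves $u^2$. If it avoided both, it would project to a closed walk in $H-F_e-e$ through $u$ and a vertex of $Z$, contradicting $Z\cap T_e=\emptyset$. The subgraph of Theorem 10 must therefore contain the first copy of $e$, and so $e\in E(Z)$. Exposure at the head is symmetric.

Define the *score* of an edge $e$ to be $\sum_d\Pr[e\in E(Z_d)]$. Design 1 has $O(n^2)$ outcomes at each scale, so all scores can be computed exactly in time $4^kn^{O(1)}$. They sum to at most $2\cdot4^kn\lambda$. By Lemma 14, every critical edge has score at least $1/32$.

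Start with $H=G$. While $H$ has more than $64\cdot4^kn\lambda$ edges, some edge has score below $1/32$. Delete one such edge and recompute the scores. The deleted edge is not critical, so by Proposition 11 the graph $H$ remains a $k$-preserver of $G$. There are fewer than $n^2$ deletions. ∎

## V. Proof of Theorem 7

We analyze Design 2. Whenever $x_\ell(y)$ is defined, it is a multiple of $b$, because $\ell\ge1$. The condition imposed on $y$ and the inequality $0\le y-m_\ell(y)<B^\ell$ give
$$m_{\ell+1}(y)\le x_\ell(y)<m_\ell(y)\le y.\tag{5}$$
In particular, the tree at $x_\ell(y)$ exists.

### A. Counting the Edges

**Proposition 18.** *The graph $G_{k,r}$ has fewer than $3N$ vertices and exactly $(r-1)bN/2$ forward edges.*

*Proof.* Each of the $N/b$ trees adds $2b-2$ vertices to the line. For each level $\ell$, the condition on $y$ says that its $\ell$th digit in base $B=2b$ is at least $b$. This holds for exactly half of all $y$, and each of them receives $b$ edges. By (5), different levels use different trees for the same $y$, so all these edges are distinct. ∎

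### B. Criticality of the Forward Edges

**Lemma 19.** *Every forward edge of $G_{k,r}$ is critical.*

*Proof.* Let $e=(u,y)$ have level $\ell$. Write $x:=x_\ell(y)$ and $m:=m_\ell(y)$. Let $P$ be the tree path from $x$ to the leaf $u$. Let $F$ consist of

- the line edges $(x,x-1)$ and $(y+1,y)$, if they exist;
- the $k-2$ edges of the tree at $x$ that branch off $P$.

Then $|F|\le k$. The line from $y$ down to $x$, followed by $P$, is a path from $y$ to $u$ that avoids $F$.

Let $X$ consist of the vertices of $P$, the line vertices $w$ with $x<w<m$ or $w>y$, and all trees rooted at those vertices $w$. Thus $u\in X$ and $y\notin X$. It remains to show that every edge leaving $X$ belongs to $F\cup\{e\}$. For line edges and tree edges, this is immediate from the definition of $F$.

Consider a forward edge of level $\ell'$ that leaves $X$. Let $y'$ be its head, and put $x':=x_{\ell'}(y')$. Its tail lies in $X$, so the root $x'$ lies in $X$ and $x'\ge x$. Since $y'>x'$ and $y'\notin X$, we must have
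$$x\le x'<m\le y'\le y.$$
In particular, $m_\ell(y')=m$ and $m_{\ell+1}(y')=m_{\ell+1}(y)$. We compare the two levels.

- If $\ell'<\ell$, then (5) gives $x'\ge m_{\ell'+1}(y')\ge m_\ell(y')=m$, a contradiction.
- If $\ell'>\ell$, then (5) gives $x'<m_{\ell'}(y')\le m_{\ell+1}(y')\le x$, a contradiction.
- If $\ell'=\ell$, then $x'=x-b(y-y')$. As $x'\ge x$ and $y'\le y$, we get $y'=y$ and $x'=x$.

In the last case the edge is $e$, because $u$ is the only leaf of the tree at $x$ that lies in $X$. ∎

*Proof of Theorem 7.* Let $r$ be the largest integer with $3B^r\le n$. Since $B=2^{k-1}$ and $n\ge4^k$, we have $r\ge2$. By maximality of $r$,
$$r-1\ge\frac{r+1}{3}>\frac{\log(n/3)}{3k}.$$

Take $\lfloor n/(3N)\rfloor\ge n/(6N)$ disjoint copies of $G_{k,r}$, and add isolated vertices to reach exactly $n$ vertices. By Lemma 19 and Proposition 11, every $k$-preserver contains all forward edges of all copies. By Proposition 18, their number is at least
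$$\frac n{6N}\cdot\frac{(r-1)bN}{2}\ge\frac{2^k\,n\log(n/3)}{144\,k}.$$
∎

## VI. Appendix

### A. Proof of Proposition 11

If $e=(u,v)$ is critical, then $u$ and $v$ share a component of $H-F_e$. They share no component of any subgraph of $H-F_e-e$. Every $k$-preserver therefore contains $e$.

Now let $e$ be noncritical and let $|F|\le k$. If $e\in F$, deleting $e$ changes nothing. Otherwise there are two cases. If $v$ does not reach $u$ in $H-F$, then $e$ lies on no cycle of $H-F$. If $v$ does reach $u$, then by noncriticality $u$ reaches $v$ in $H-F-e$, and this path can replace $e$ in any walk. In both cases $H-F$ and $H-F-e$ have the same components. ∎

### B. Proof of Proposition 12

Choose $h\ge1$ with $h\ge|F_i|$ for all $i$. At each $s_i$, attach a new complete binary tree of depth $h-|F_i|$, directed toward its root $s_i$. Add a new vertex $w$ with an edge to every leaf of every tree. The out-degree of $w$ is $\sum_i2^{h-|F_i|}$.

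Fix a leaf $a$ of the $i$th tree. Delete $F_i$ and the $h-|F_i|$ tree edges that enter the path from $a$ to $s_i$ from outside that path. This deletes $h$ edges. The leaf $a$ still reaches $z$. The other leaves of the same tree do not, since they no longer reach its root. A leaf of the $j$th tree, for $j\ne i$, could reach $z$ only through $s_j$, which is excluded by hypothesis.

Thus $w$ reaches $z$, and only by way of the edge $(w,a)$. The subgraph given by Theorem 10 must therefore contain every edge leaving $w$. Hence $\sum_i2^{h-|F_i|}\le2^h$. ∎

### C. Proof of Proposition 13

Since $d<2n$, we have $p/(4d)\ge1$, and so
$$\frac1{8d}\le\frac tp\le\frac1{4d}.$$
The $t$ positions of the walk are distinct. Each is uniform on $\mathbb Z_p$, and any two of them form a uniform ordered pair of distinct residues. For distinct $v,w\in V$, it follows that
$$\Pr[v\in Z_d]=\frac tp,\qquad\Pr[v,w\in Z_d]=\frac{t(t-1)}{p(p-1)}\le\Bigl(\frac tp\Bigr)^2.$$
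A union bound over $w\in A$ gives
$$\pi_{v,A}\ge\frac tp\Bigl(1-|A|\,\frac tp\Bigr)\ge\frac1{8d}\cdot\frac12=\frac1{16d}.$$
∎
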